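\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={6in,8.5in},centering]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\supp}{\operatorname{supp}}

\title[Inverse spectral problems under geometric control]{Geometric control suffices in inverse spectral problems without norming constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
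We study the recovery of a Schr\"odinger operator on a closed Riemannian manifold of dimension at least two from eigenvalues and the restrictions of non-normalized eigenfunctions to an open set. We prove that the geometric control condition alone implies uniqueness of the potential, which removes the antipodal hypothesis of Feizmohammadi and Krupchyk. Only the eigenpairs in a relatively dense family of frequency windows are used, so the data may have arbitrarily small density. The admissible window length is sharp. With longer windows, the manifold and its metric are determined as well, up to a Riemannian covering.

Counterexamples on spheres and flat tori show that geometric control can be neither dropped nor weakened to observability of eigenfunctions. On Anosov manifolds, however, any open set suffices. We give applications to imaging from a single passive measurement.
\end{abstract}

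\maketitle

\section{Introduction}

An observer who sees only a part of a freely vibrating body can record its natural frequencies and the shape of each mode on the visible part. The total energy of a mode cannot be recorded, since it depends on what is out of sight. This separates passive imaging from Gel'fand's inverse spectral problem, in which the eigenfunctions are normalized on the whole body, and it raises the following question.

\begin{itemize}
\item[\textbf{(Q)}] \emph{For which observation sets, and for which portions of the spectrum, do eigenvalues and locally observed eigenfunctions determine an operator when no norming constants are given?}
\end{itemize}

Feizmohammadi and Krupchyk \cite[Theorem 1.3]{FK} proved that a potential on a known closed manifold is determined by all but finitely many eigenpairs, observed on a connected open set $O$, under two geometric hypotheses. The first is the geometric control condition. The second, the \emph{antipodal condition}, asks for a point $p\in O$ such that all points at maximal distance from $p$ lie in $O$.

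We show that the first hypothesis suffices by itself, that most of the spectrum can be discarded, and that the manifold need not be known. The statement one would most like, uniqueness for every open set, turns out to be false even when the metric is known.

\subsection{Inverse spectral results}

Throughout, $(M_j,g_j)$, $j=1,2$, are smooth, closed, connected Riemannian manifolds, and
\[
P_j=-\Delta_{g_j}+V_j,\qquad V_j\in C^\infty(M_j;\R).
\]
The observation set $O$ is a nonempty open submanifold of both $M_1$ and $M_2$. It need not be connected. We write $\inj$ for the injectivity radius. The set $O$ satisfies the \emph{geometric control condition} (GCC) in $M_j$ if every complete geodesic of $M_j$ meets $O$; see \cite{BLR}.

\begin{definition}
An eigenfunction $\psi$ of $P_1$ is \emph{matched} if $P_2$ has an eigenfunction $\psi'$ with the same eigenvalue such that $\psi=\psi'$ on $O$. We denote by $\cH\subset L^2(M_1)$ the closed span of the matched eigenfunctions.
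\end{definition}

No normalization or orthogonality is involved, and nothing is asked of the other eigenfunctions of $P_2$. For $\delta>0$ our assumption on the data is the following.
\begin{itemize}
\item[$(\mathbf W_\delta)$] There is $L>0$ such that, for all large $s$, the interval $[s,s+L]$ contains a closed interval $I$ of length $\delta$, called a \emph{window}, with this property: every eigenfunction of $P_1$ whose eigenvalue $\mu$ satisfies $\sqrt\mu\in I$ is matched.
\end{itemize}

\begin{theorem}\label{thm_potential}
Let $(M_1,g_1)=(M_2,g_2)=(M,g)$ have dimension $n\ge2$, and let $O$ satisfy GCC. If $(\mathbf W_\delta)$ holds for some $\delta>\pi/\inj(M)$, then $V_1=V_2$ on $M$.
\end{theorem}

\begin{remark}
If all but finitely many members of an eigenbasis are matched, then $(\mathbf W_\delta)$ holds for every $\delta$. Thus Theorem~\ref{thm_potential} contains \cite[Theorem 1.3]{FK}. Condition $(\mathbf W_\delta)$ also holds for every $\delta$ when the missing eigenvalues are sparse in the sense of \cite[Theorem 1.16]{FK}, because their square roots then have zero upper uniform density.

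There is no upper bound on $L$. By the sharp Weyl law, one window in each interval of length $L$ captures a proportion $O((1+\delta)/L)$ of the spectrum, and this can be arbitrarily small.
\end{remark}

\begin{remark}
The bound on $\delta$ is sharp. On the unit sphere $\pi/\inj=1$, and the numbers $\sqrt{k(k+n-1)}$ are more than $1$ apart. So for $V_1=0$, condition $(\mathbf W_1)$ holds vacuously with any $V_2$.
\end{remark}

\begin{example}\label{ex_tripod}
Let $Y\subset\mathbb S^2$ consist of three meridian arcs that leave the north pole at equal angles and end just below the equator. It is connected and lies in no closed hemisphere, so it meets every great circle. It contains no antipodal pair. A thin neighborhood $O$ of $Y$ therefore satisfies GCC but not the antipodal condition. Shrinking the metric along $Y$, inside $O$, preserves GCC and gives examples in which $O$ has arbitrarily small diameter.
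\end{example}

In our second result the manifold is unknown, even on $O$ the metric is not given, and GCC is imposed on one side only.

\begin{theorem}\label{thm_metric}
There is an absolute constant $C_0\ge\pi$ with the following property. Let $M_1,M_2$ have dimension $n\ge2$, let $O$ satisfy GCC in $M_2$, and let $(\mathbf W_\delta)$ hold for some $\delta>C_0/\inj(M_1)$. Then there is a Riemannian covering $\Phi:M_2\to M_1$ such that
\[
\Phi|_O=\mathrm{Id},\qquad V_2=V_1\circ\Phi .
\]
If the two volumes are equal, or if $(\mathbf W_\delta)$ also holds with $P_1$ and $P_2$ exchanged, then $\Phi$ is an isometry.
\end{theorem}

Conversely, if such a covering exists, then every eigenfunction of $P_1$ is matched with its lift. Nontrivial coverings do occur, since the set $O\subset\mathbb S^2$ of Example~\ref{ex_tripod} embeds in $\R\mathbb P^2$.

The next theorem shows that the remaining hypotheses cannot simply be removed.

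\begin{theorem}\label{thm_counter}
In each of the following situations, every eigenfunction of either operator is matched with an eigenfunction of the other.
\begin{enumerate}
\item[(a)] Let $n\ge2$ and let $O$ be any open cap of radius less than $\pi/2$ in the round sphere $\mathbb S^n$. There are such operators with $V_1\ne V_2$.
\item[(b)] Let $n\ge1$ and let $O=I\times\T^{n-1}$ in the flat torus $\T^n=(\R/2\pi\Z)^n$, where $I$ is any open arc of length less than $\pi$. There are such operators with $V_1\ne V_2$.
\item[(c)] Let $n\ge3$. There are such operators with $V_1=V_2=0$ and $O$ connected, for which the antipodal condition holds in both manifolds, at the same point $p$, but no isometry $M_2\to M_1$ is the identity on $O$.
\end{enumerate}
\end{theorem}

\begin{remark}
Caps of radius greater than $\pi/2$ satisfy GCC, so (a) identifies the critical radius. The case $n=1$ of (b) shows that Theorem~\ref{thm_potential} fails in dimension one.

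For $n\ge2$, the geodesics avoiding $O$ in (b) form a null set, and the eigenfunctions of both operators are observable from every nonempty open set \cite{AM}. Here observability from $O$ means $\|\psi\|_{L^2(M)}\le C\|\psi\|_{L^2(O)}$. Hence GCC cannot be replaced by either of these two properties. In particular, the antipodal condition cannot be deleted from the results of \cite{FK} that assume only observability.

Part (c) shows that the antipodal condition cannot take the place of GCC in Theorem~\ref{thm_metric}.
\end{remark}

When the geodesic flow is chaotic, no condition on $O$ is needed.

\begin{theorem}\label{thm_anosov}
Let $(M_1,g_1)=(M_2,g_2)=(M,g)$ have Anosov geodesic flow, and let $O$ be any nonempty open set. Let $N_{\cH}(\lambda)$ be the dimension of the span of the matched eigenfunctions with eigenvalue at most $\lambda^2$. Assume that either
\[
\text{\rm(a)}\ \ \limsup_{\lambda\to\infty}\lambda^{-n}N_{\cH}(\lambda)>0,
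\qquad\text{or}\qquad
\text{\rm(b)}\ \ n=2\ \text{ and }\ \dim\cH=\infty .
\]
Then $V_1=V_2$ on $M$.
\end{theorem}

\begin{remark}
Two questions are left open. We do not know whether the antipodal condition alone suffices when the metric is known. Nor do we know whether the gaps between the windows in Theorem~\ref{thm_potential} may be unbounded.
\end{remark}

We now describe the proof of Theorem~\ref{thm_potential}. Under GCC, the map $\psi\mapsto\psi'$ extends to a pseudodifferential operator $W$ that is unitary modulo smoothing operators. Finite speed of propagation and Tataru's theorem make $W$ triangular with respect to the distance from an observed point, like the transformation operator of Gel'fand and Levitan \cite{GL}.

In dimension one such operators can be nontrivial: $W-I$ may have a principal symbol of the form $ic(x)/\xi$, which corresponds to a jump of the kernel across the diagonal. In higher dimensions triangularity and unitarity force the symbol of order $-1$ to vanish, and this gives $V_1=V_2$. No geodesic ray transform is inverted. The argument takes place in a small ball, where the eigenfunctions in the windows already represent every $L^2$ function, and it is then repeated ball by ball.

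\subsection{Previous literature on \textbf{(Q)}}

With norming constants, the boundary control method gives uniqueness for any open set; see \cite{BK,KKL,HLOS}. Without them, the problem is a relative of the one-dimensional problem of Hochstadt and Lieberman \cite{HL}.

Feizmohammadi, Krupchyk and Uhlmann \cite[Theorem 1.11]{FKU} recovered a manifold from the complete non-normalized data of its Laplacian, under observability and antipodal hypotheses. The paper \cite{FK}, which is the closest to ours, treats potentials and incomplete data. Its second main result combines the antipodal condition with observability from all open subsets of $O$, and allows a very thin set of eigenvalues to be missing. Theorem~\ref{thm_anosov}(b) strengthens that result on Anosov surfaces. The fractional Calder\'on problem that motivated \cite{FKU} has since been solved with no geometric assumptions \cite{FKU2}. Theorem~\ref{thm_counter} shows that the spectral problem behaves differently.

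Norming constants are also lost when waves are generated and observed on disjoint sets. Lassas and Oksanen \cite{LO} recovered a metric from such data under an observability assumption; see \cite{LNOY} for closed manifolds. Ylinen \cite{Y} recently weakened this assumption to a subexponential bound. He also constructed nonisometric closed manifolds with the same disjoint data, so unconditional recovery of the metric was already known to fail. These works concern the Laplacian without a potential, and they use the whole spectrum.

Lower order terms have required more geometry. The result of \cite{KKLO} assumes convexity in addition to exact controllability. Lassas, Liu, Saksala, Shedlock and Zhao \cite{LLSSZ} assume GCC together with a symmetry condition on distances: of any two nearby points, each must be strictly closer than the other to some observed point. They suggest that this condition might be removable; see Remark~\ref{rem_disjoint}.

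Several of our tools are borrowed. The use of domains of influence in the absence of norms goes back to \cite{LO}, and the recovery of a metric from distance functions is standard \cite{KKL,HLOS}. The operator $G$ in Lemma~\ref{lem_W} is a discrete version of the control operator studied by Dehman and Lebeau \cite{DL}. The Appendix uses Ingham's method \cite{I}. The reflection in Theorem~\ref{thm_counter}(a),(c) is the classical obstruction in the Hochstadt--Lieberman problem, and part (b) uses the Darboux factorization. The reduction to integrals over closed geodesics in Theorem~\ref{thm_anosov} is in the spirit of \cite{GK}.

\subsection{Applications to inverse problems with a single passive measurement}

Let $u_j$ solve one of the following problems on $(0,\infty)\times M_j$, the same one for $j=1,2$, with smooth initial data:
\begin{align}
(\partial_t+P_j)u_j&=0, & u_j(0)&=f_j;\label{eq_heat}\\
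(i\partial_t-P_j)u_j&=0, & u_j(0)&=f_j;\label{eq_schr}\\
(\partial_t^2+P_j)u_j&=0, & u_j(0)&=f_j,\quad \partial_tu_j(0)=h_j.\label{eq_wave}
\end{align}
In the first two cases put $h_j=0$. Call an eigenvalue of $P_1$ \emph{excited} if it is simple and its eigenfunction is not orthogonal to both $f_1$ and $h_1$. For generic $V_1$ and $f_1$ all eigenvalues are excited; see \cite{U} and \cite[Section 1.3]{FK}.

\begin{theorem}\label{thm_passive}
Let the manifolds, the set $O$ and the number $\delta$ be as in Theorem~\ref{thm_potential} or Theorem~\ref{thm_metric}. Instead of $(\mathbf W_\delta)$, assume that for some $L$ and all large $s$, the interval $[s,s+L]$ contains a closed interval $I$ of length $\delta$ such that every eigenvalue $\mu$ of $P_1$ with $\sqrt\mu\in I$ is excited.

If $u_1=u_2$ on $(0,\infty)\times O$, then there is a Riemannian covering $\Phi:M_2\to M_1$ with $\Phi|_O=\mathrm{Id}$ and
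\[
V_2=V_1\circ\Phi,\qquad f_2=f_1\circ\Phi,\qquad h_2=h_1\circ\Phi .
\]
In the setting of Theorem~\ref{thm_potential}, $\Phi$ is the identity. For \eqref{eq_heat}, equality on $(0,\varepsilon)\times O$ for some $\varepsilon>0$ is enough.
\end{theorem}

This extends the passive imaging theorems of \cite[Section 1.3]{FK}. The antipodal condition is gone, the metric and the potential are found together, and genericity is required of one system only, and only in the windows.

\subsection{Organization of the paper}

Theorems~\ref{thm_potential} and~\ref{thm_metric} are proved in Sections~\ref{sec_potential} and~\ref{sec_metric}. Section~\ref{sec_counter} contains the counterexamples and the Anosov case, and Section~\ref{sec_passive} treats passive measurements. The interpolation property of the windows is established in the Appendix.

\section{Proof of Theorem~\ref{thm_potential}}\label{sec_potential}

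The lemmas of this section are used again in Section~\ref{sec_metric}, so we allow $M_1\ne M_2$. We assume that $n\ge2$, that $O$ satisfies GCC in $M_2$, and that $(\mathbf W_\delta)$ holds with $\delta>\pi/\inj(M_1)$. Distances and open balls in $M_j$ are denoted by $d_j$ and $B_j(x,r)$.

Fix $c$ with $P_j+c\ge1$ for $j=1,2$, and put
\[
\Lambda_j=(P_j+c)^{1/2},\qquad U_j(t)=e^{-it\Lambda_j}.
\]
Let $\varphi_j^t$ be the Hamilton flow of $|\xi|_{g_j}$ on $T^*M_j\setminus0$. All pseudodifferential operators and Fourier integral operators (FIOs) below are classical, and $A\equiv A'$ means that $A-A'$ has a smooth kernel. We use the following standard facts.

\begin{enumerate}
\item[(F1)] The operator $\Lambda_j$ is pseudodifferential, with principal symbol $|\xi|_{g_j}$, and $U_j(t)$ is a unitary FIO of order zero associated with $\varphi_j^t$. Thus $\WF(U_j(t)u)=\varphi_j^t\WF(u)$. If $A$ has principal symbol $a$, then $U_j(-t)AU_j(t)$ has principal symbol $a\circ\varphi_j^t$ (Egorov's theorem). The kernel of $U_j(t)$ is smooth in $(t,x,y)$ wherever no geodesic of length $|t|$ joins $x$ to $y$. See \cite[Chapters 25 and 29]{H}.
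\item[(F2)] A solution of $(P_j-\mu)u=0$ in a connected open set vanishes identically if it vanishes in a nonempty open subset.
\item[(F3)] If $w\in C(\R;L^2(M_j))$ solves $(\partial_t^2+P_j+c)w=0$ and vanishes in $(-s,s)\times N$, with $N$ open, then $w(0,\cdot)=0$ in $\{x:d_j(x,N)<s\}$. This is the global form of Tataru's theorem \cite{T}; see \cite{KKL}. Mollification in $t$ reduces it to smooth solutions.
\end{enumerate}

Call an open set $N\subset M_1$ \emph{free} if there is a bounded linear map $E:L^2(N)\to\cH$ with $(Ev)|_N=v$. Open subsets of free sets are free. The next proposition, proved in the Appendix, is the only place where the windows enter.

\begin{proposition}\label{prop_free}
Every point of $M_1$ has a free neighborhood. There is an absolute constant $C_0\ge\pi$ such that, if $\delta>C_0/\inj(M_1)$, then every pair of points lies in a free set.
\end{proposition}

Every ray in $T^*M_1\setminus0$ is the wave front set of an $L^2$ function with arbitrarily small support. So on a free set we may prescribe the singularities of an element of $\cH$.

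\begin{lemma}\label{lem_smoothing}
Let $M$ be $M_1$ or $M_2$, and let $\kappa:T^*M\setminus0\to T^*M_1\setminus0$ be a homogeneous, locally invertible canonical map. Let $A$ be an FIO from $M_1$ to $M$ associated with the graph of $\kappa$. If $A\cH\subset C^\infty(M)$, then $A\equiv0$.
\end{lemma}

\begin{proof}
Otherwise $A$ has a principal symbol, of some order, that is nonzero at some point $(\rho,\kappa(\rho))$. Choose $u\in\cH$ with $\kappa(\rho)\in\WF(u)$. Microlocal ellipticity gives $\rho\in\WF(Au)$, a contradiction.
\end{proof}

For $\chi\in C_0^\infty(O)$, the differential operator $\chi(P_1-P_2)$ annihilates the matched eigenfunctions, and hence $\cH$. By Lemma~\ref{lem_smoothing} it is zero. Therefore
\begin{equation}\label{eq_on_O}
g_1=g_2\quad\text{and}\quad V_1=V_2\quad\text{on }O .
\end{equation}

\begin{lemma}\label{lem_W}
There are a real $\chi\in C_0^\infty(O)$, a finite set $\mathcal T\subset\R$, and an invertible elliptic pseudodifferential operator $G$ of order zero on $M_2$, such that
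\begin{equation}\label{eq_W}
W=G^{-1}\sum_{t\in\mathcal T}U_2(-t)\chi^2U_1(t)
\end{equation}
satisfies $W\psi=\psi'$ for every matched $\psi$. Consequently, for $u\in\cH$ and $t\in\R$,
\begin{equation}\label{eq_intertwine}
WU_1(t)u=U_2(t)Wu,\qquad WP_1u=P_2Wu,\qquad Wu=u\ \text{ on }O .
\end{equation}
\end{lemma}

\begin{proof}
By GCC and compactness of the cosphere bundle, we can choose $\chi$ and $\mathcal T$ so that, for each $\rho\in T^*M_2\setminus0$, some $\varphi_2^t\rho$ with $t\in\mathcal T$ lies over $\{\chi\ne0\}$. By Egorov's theorem,
\[
G=\sum_{t\in\mathcal T}U_2(-t)\chi^2U_2(t)
\]
is then elliptic. It is self-adjoint, and its kernel $\bigcap_{t\in\mathcal T}\ker(\chi U_2(t))$ is finite dimensional.

The intersection of the spaces $\ker(\chi U_2(t))$ over all $t\in\R$ is finite dimensional and invariant under $U_2$. It is therefore spanned by eigenfunctions that vanish on an open set, so it is trivial by (F2). After adding finitely many times to $\mathcal T$, we may thus assume that $G$ is invertible.

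For a matched $\psi$ we have $\chi U_1(t)\psi=\chi U_2(t)\psi'$, which gives $W\psi=\psi'$. Since $W$ is bounded on all Sobolev spaces, \eqref{eq_intertwine} follows by density.
\end{proof}

For $\rho\in T^*M_2\setminus0$, choose $t$ such that $\varphi_2^t\rho$ lies over $O$, and set
\begin{equation}\label{eq_kappa}
\kappa(\rho)=\varphi_1^{-t}\varphi_2^t\rho\in T^*M_1\setminus0 .
\end{equation}
We say that \emph{$\kappa$ is well defined} if this never depends on the choice of $t$. In that case, by \eqref{eq_on_O}, $\kappa$ is a smooth, homogeneous, locally invertible canonical map that preserves lengths. In the setting of Theorem~\ref{thm_potential} the two flows coincide, so $\kappa$ is well defined and equals the identity.

\begin{lemma}\label{lem_unitary}
Suppose that $\kappa$ is well defined. Then $W$ is an FIO of order zero associated with the graph of $\kappa$, and $P_2W\equiv WP_1$. If $\kappa$ is injective over an open set $N\subset M_2$, then the kernel of $WW^*-I$ is smooth on $N\times N$.
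\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq_W} and (F1). The second follows from \eqref{eq_intertwine} and Lemma~\ref{lem_smoothing}.

Fix $\rho$ and $t$ as in \eqref{eq_kappa}. Take a real $\chi_0\in C_0^\infty(O)$ equal to $1$ near the base point of $\varphi_2^t\rho$, and put $F=U_2(-t)\chi_0U_1(t)$. Let $A$ be a pseudodifferential operator microlocalized close to $\rho$. For $u\in\cH$, \eqref{eq_intertwine} gives
\[
AFu=AU_2(-t)\chi_0U_2(t)Wu=AWu\quad\text{modulo }C^\infty(M_2).
\]
Thus $AW\equiv AF$ by Lemma~\ref{lem_smoothing}, and
\[
AWW^*A^*\equiv AFF^*A^*=AU_2(-t)\chi_0^2U_2(t)A^*\equiv AA^* .
\]
If $\kappa$ is injective over $N$, then $WW^*$ is pseudodifferential on $N$. Since $\rho$ was arbitrary, the last assertion follows.
\end{proof}

The next lemma expresses the triangularity of $W$.

\begin{lemma}\label{lem_causal}
Let $\Phi$ be an isometry of a neighborhood of $q\in M_2$ onto an open subset of $M_1$. Suppose that $Wu=u\circ\Phi$ on this neighborhood for all $u\in\cH$. Then, for $u\in\cH$ and $s>0$,
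\[
u=0\ \text{ in }B_1(\Phi(q),s)\quad\Longleftrightarrow\quad Wu=0\ \text{ in }B_2(q,s).
\]
\end{lemma}

\begin{proof}
Put $w_1(t)=\cos(t\Lambda_1)u\in\cH$ and $w_2(t)=\cos(t\Lambda_2)Wu=Ww_1(t)$. For small $\varepsilon$ we have $w_2(t)=w_1(t)\circ\Phi$ in $B_2(q,\varepsilon)$ for all $t$.

If $u=0$ in $B_1(\Phi(q),s)$, then finite speed of propagation gives $w_1(t)=0$ in $B_1(\Phi(q),\varepsilon)$ for $|t|<s-\varepsilon$. So $w_2(t)=0$ in $B_2(q,\varepsilon)$ for these $t$, and (F3) gives $Wu=0$ in $B_2(q,s)$. The converse is symmetric.
\end{proof}

We now see what triangularity implies for a symbol. Write
\[
Q_\pm=\{x\in\R^n:|x|<\varepsilon,\ \pm x_n>0\},\qquad e_n=(0,\dots,0,1).
\]

\begin{lemma}\label{lem_half}
Let $A$ be a pseudodifferential operator of order zero near $0\in\R^n$, and let $a(\xi)$ be its principal symbol at $x=0$. Suppose that
\begin{equation}\label{eq_onesided}
\|Av\|_{L^\infty(Q_-)}\le C\|v\|_{L^2},\qquad v\in C_0^\infty(Q_+).
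\end{equation}
Suppose also that either \textup{(i)} $a$ is real, or \textup{(ii)} $a=1$ in a conic neighborhood of $\{\pm e_n\}$. Then $a$ is constant.
\end{lemma}

\begin{proof}
Take $v\in C_0^\infty(\{x_n>0\})$ and $f\in C_0^\infty(\{x_n<0\})$. Put $v_h(x)=h^{-n/2}v(x/h)$, and define $f_h$ in the same way. By \eqref{eq_onesided},
\[
|(Av_h,f_h)|\le C\|v\|_{L^2}\|f_h\|_{L^1}=O(h^{n/2}).
\]
On the other hand, if $\sigma(x,\xi)$ is the full symbol of $A$, then dominated convergence shows that, as $h\to0$,
\[
(Av_h,f_h)=(2\pi)^{-n}\iint e^{ix\cdot\xi}\sigma(hx,\xi/h)\hat v(\xi)\overline{f(x)}\,d\xi\,dx+o(1)\longrightarrow(\check a*v,f),
\]
where $\check a$ is the inverse Fourier transform of $a$. Hence $(\check a*v,f)=0$ for all such $v$ and $f$, which means that $\check a=0$ in $\{x_n<0\}$.

In case (i), $\check a(-x)=\overline{\check a(x)}$, so $\check a$ also vanishes in $\{x_n>0\}$. It is smooth away from the origin, so it is supported at the origin. Thus $a$ is a bounded polynomial.

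In case (ii), let $\theta\in C_0^\infty(\R^{n-1})$. The function
\[
\xi_n\longmapsto\int(a(\xi',\xi_n)-1)\,\theta(\xi')\,d\xi'
\]
is bounded and compactly supported. Its inverse Fourier transform is therefore entire, and it vanishes for $x_n<0$. So the function is zero for every $\theta$, and $a=1$.
\end{proof}

\begin{proposition}\label{prop_local}
Suppose that $\kappa$ is well defined. Let $B=B_2(p,r)$, with $r$ smaller than both injectivity radii, and let $\Phi$ be an isometry of $B$ onto a free ball $B_1(\Phi(p),r)$. Assume that, over $B$, the map $\kappa$ is the cotangent lift of $\Phi$, and that $Wu=u\circ\Phi$ in a fixed neighborhood of $p$ for all $u\in\cH$. Then
\[
V_2=V_1\circ\Phi\quad\text{and}\quad Wu=u\circ\Phi\quad\text{in }B,\qquad u\in\cH .
\]
\end{proposition}

\begin{proof}
Identify the two balls by $\Phi$. By Lemma~\ref{lem_unitary}, $W$ is a pseudodifferential operator of order zero on $B$, its kernel on $B\times M_1$ is smooth off the diagonal, and $WW^*\equiv I$ on $B$.

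Fix $z\in B\setminus\{p\}$ and put $s=d_2(z,p)$. Let $v\in C_0^\infty(B)$ be supported outside $\overline{B_2(p,s)}$. Then $Ev\in\cH$ vanishes in $B_2(p,s)$, and so does $WEv$, by Lemma~\ref{lem_causal}. Hence $Wv=-W(Ev-v)$ in $B_2(p,s)$. The function $Ev-v$ vanishes in $B$ and has norm at most $C\|v\|_{L^2}$. As the kernel of $W$ is smooth off the diagonal, we obtain
\begin{equation}\label{eq_key}
\|Wv\|_{C^1(B_2(p,s))}\le C_s\|v\|_{L^2}.
\end{equation}
Choose coordinates centered at $z$ with $x_n=d_2(\cdot,p)-s$. The radial covectors at $z$ are then $\pm e_n$.

Let $w$ be the principal symbol of $W$ on $B$. From $P_2W\equiv WP_1$ we get $\{|\xi|^2,w\}=0$, so $w$ is constant along geodesics in $B$. Lemma~\ref{lem_smoothing} shows that $W\equiv I$ near $p$. Thus $w(z,\xi)=1$ for $\xi$ close to $\pm e_n$. By \eqref{eq_key} and Lemma~\ref{lem_half}(ii), $w(z,\cdot)=1$. Since $z$ was arbitrary, $W=I+K$ on $B$, with $K$ of order $-1$.

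Let $k$ be the principal symbol of $K$. The relation $WW^*\equiv I$ gives $k+\bar k=0$. So the operator $\partial_{x_1}K$, of order zero, has the real principal symbol $i\xi_1k$. It satisfies \eqref{eq_onesided}, by \eqref{eq_key} and because $Kv=Wv$ in $B_2(p,s)$. By Lemma~\ref{lem_half}(i), $\xi_1k(z,\xi)$ does not depend on $\xi$. Since $n\ge2$, it vanishes at $\xi=e_n$. Hence $k(z,\cdot)=0$, and $K$ has order $-2$ on $B$.

It follows that
\[
P_2W-WP_1=(V_2-V_1)+[-\Delta,K]+V_2K-KV_1
\]
equals $V_2-V_1$ on $B$, up to an operator of order $-1$. The left side is smoothing, so $V_1=V_2$ in $B$.

Finally, for a matched $\psi$ with eigenvalue $\mu$, the function $W\psi-\psi$ is annihilated by $P_1-\mu$ in $B$ and vanishes near $p$. It vanishes in $B$ by (F2). By density, $Wu=u$ in $B$ for all $u\in\cH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_potential}]
Here $\kappa$ is the identity. By Proposition~\ref{prop_free} and compactness, there is $r\in(0,\inj(M))$ such that every ball of radius $r$ is free. Let $\Omega$ be the set of points having a neighborhood on which $Wu=u$ for all $u\in\cH$. It contains $O$.

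If $p\in\Omega$, then Proposition~\ref{prop_local} shows that the ball of radius $r$ about $p$ lies in $\Omega$, and that $V_1=V_2$ on it. Since $M$ is connected, $\Omega=M$ and $V_1=V_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm_metric}}\label{sec_metric}

We keep the notation of Section~\ref{sec_potential}, with $C_0$ as in Proposition~\ref{prop_free}.

\subsection*{Step 1: the map $\kappa$ is well defined}
Since every pair of points lies in a free set, two covectors of the same length in $T^*M_1\setminus0$ are equal whenever they belong to the wave front sets of the same elements of $\cH$.

Let $\varphi_2^t\rho$ lie over $O$, and let $u\in\cH$. By \eqref{eq_intertwine}, $U_2(t)Wu=U_1(t)u$ on $O$. Therefore
\begin{equation}\label{eq_WF}
\rho\in\WF(Wu)\quad\Longleftrightarrow\quad\varphi_1^{-t}\varphi_2^t\rho\in\WF(u).
\end{equation}
The left side does not involve $t$, so $\kappa$ is well defined.

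Let $\Omega\subset M_2$ be the set of points having a neighborhood on which, for some isometry $\Phi$ onto an open subset of $M_1$, we have $Wu=u\circ\Phi$ for all $u\in\cH$. Comparing this with \eqref{eq_WF}, we see that $\kappa$ is the cotangent lift of $\Phi$ over that neighborhood. So these maps agree on overlaps and define a local isometry $\Phi:\Omega\to M_1$.

The set $\Omega$ is open and contains $O$, and $\Phi|_O=\mathrm{Id}$. Proposition~\ref{prop_local}, applied to small balls, gives $V_2=V_1\circ\Phi$ on $\Omega$. We shall show that $\Omega$ is closed.

\subsection*{Step 2: localization near a point $z\in\overline\Omega$}
Over $\Omega$, the map $\kappa$ sends each fiber to a fiber by a linear isometry. By continuity, it sends $T_z^*M_2\setminus0$ to a single fiber $T^*_{x_0}M_1$ in the same way. A local diffeomorphism that is injective on a compact set is injective near that set. So $\kappa$ is injective over a neighborhood $N_2$ of $z$.

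Let $N_1$ be a free neighborhood of $x_0$. Shrink $N_2$ so that the image under $\kappa$ of $T^*N_2\setminus0$ lies over a compact subset of $N_1$. Choose $r>0$, with $3r$ smaller than both injectivity radii, and $p\in\Omega$, such that
\[
d_2(p,z)<r,\qquad N:=B_2(p,3r)\Subset N_2,\qquad B_1(\Phi(p),3r)\subset N_1 .
\]

We claim that
\[
\mathcal R=\{(Wu)|_N:u\in\cH\}
\]
is a closed subspace of finite codimension in $L^2(N)$. Given $f\in L^2(N)$, extended by zero, put $u=E\big((W^*f)|_{N_1}\big)\in\cH$. Then $u-W^*f$ vanishes in $N_1$, and the kernel of $W$ is smooth on $N_2\times(M_1\setminus N_1)$. Together with Lemma~\ref{lem_unitary}, this gives
\[
(Wu)|_N=(WW^*f)|_N+\big(W(u-W^*f)\big)|_N=f+Rf,
\]
where $R$ is compact on $L^2(N)$. Thus $\mathcal R$ contains the range of $I+R$, and the claim follows.

\subsection*{Step 3: distances are preserved}
Let $y\in B:=B_2(p,r)$ and $\kappa(y,\eta)=(x,\xi)$. Let $q\in B$ lie in a small ball about $p$ contained in $\Omega$. We prove that
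\begin{equation}\label{eq_dist}
d_1(x,\Phi(q))=d_2(y,q).
\end{equation}

Suppose first that $d_2(y,q)<s<d_1(x,\Phi(q))$, where we may take $s<2r$. Both $x$ and $B_1(\Phi(q),s)$ lie in the free set $N_1$. So there is $u\in\cH$ that vanishes in this ball and has $(x,\xi)\in\WF(u)$. By Lemma~\ref{lem_causal}, $Wu$ vanishes near $y$. This contradicts \eqref{eq_WF}.

Suppose next that $d_1(x,\Phi(q))<s<d_2(y,q)$. Then $B_2(q,s)\subset N$. Let $Y\subset N$ be a neighborhood of $y$ disjoint from $B_2(q,s)$. The space $\mathcal R\cap L^2(Y)$ is closed and has finite codimension in $L^2(Y)$. Since $C_0^\infty(Y)$ is dense, every element of $L^2(Y)$ can be moved into this space by adding a test function. Hence there is $u\in\cH$ such that $Wu$ vanishes in $B_2(q,s)$ and $(y,\eta)\in\WF(Wu)$. By Lemma~\ref{lem_causal}, $u$ vanishes near $x$. This again contradicts \eqref{eq_WF}, and \eqref{eq_dist} is proved.

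\subsection*{Step 4: conclusion}
By \eqref{eq_dist}, the function $d_1(x,\cdot)$ near $\Phi(p)$ does not depend on $\eta$, and it is smaller than $\inj(M_1)$ there. It determines $x$, because
\[
x=\exp_{\Phi(p)}\Big(-\tfrac12\nabla\big(d_1(x,\cdot)^2\big)(\Phi(p))\Big).
\]
So $x$ is a smooth function of $y\in B$ alone. It agrees with $\Phi$ on $B\cap\Omega$, and we again denote it by $\Phi$.

A homogeneous canonical map preserves the canonical one-form, so $\eta=(d\Phi_y)^t\xi$. Hence $d\Phi_y$ is invertible and $\kappa$ is the cotangent lift of $\Phi$. Since $|\xi|=|\eta|$, the map $\Phi$ is a local isometry on $B$. It intertwines the exponential maps at $p$ and $\Phi(p)$, so it is an isometry onto $B_1(\Phi(p),r)$. Proposition~\ref{prop_local} now gives $B\subset\Omega$, and in particular $z\in\Omega$.

Thus $\Omega=M_2$. A local isometry between closed connected manifolds is a covering, and its degree is one if the volumes agree.

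Finally, suppose that $(\mathbf W_\delta)$ also holds with the operators exchanged. Since $\inj(M_2)\ge\inj(M_1)$, Proposition~\ref{prop_free} applies on $M_2$ to pairs of points. So the matched eigenfunctions of $P_2$ separate points. They all have the form $\psi\circ\Phi$, and therefore $\Phi$ is injective. \qed

\section{Proofs of Theorems~\ref{thm_counter} and~\ref{thm_anosov}}\label{sec_counter}

\subsection{Proof of Theorem~\ref{thm_counter}}

(a) Let $\theta$ be the distance from the center of the cap, so that $O=\{\theta<\theta_0\}$ with $\theta_0<\pi/2$. Take a nonzero real $q\in C_0^\infty((\theta_0,\pi/2))$, and put $V_1=q(\theta)$ and $V_2=q(\pi-\theta)$.

Each eigenspace of $P_1$ is spanned by functions $R(\theta)Y$, with $Y$ a spherical harmonic on $\mathbb S^{n-1}$. Then $R(\pi-\theta)Y$ is an eigenfunction of $P_2$ with the same eigenvalue. On $(0,\theta_0)$ both potentials vanish, so $R(\theta)$ and $R(\pi-\theta)$ are nonzero bounded solutions of the same radial equation. The bounded solutions form a one-dimensional space, so the two are proportional. The argument is symmetric in $P_1$ and $P_2$.

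\smallskip
(b) We may assume that $I=(2\varepsilon,\pi)$ with $0<\varepsilon<\pi/2$. Choose a nonzero real $w\in C^\infty(\T)$ supported in $(0,\varepsilon)\cup(\pi,\pi+\varepsilon)$, with $w(x+\pi)=-w(x)$. Put $q=w^2+w'$. On $\T$, consider
\[
H=-\partial_x^2+q=-(\partial_x+w)(\partial_x-w)\ge0,\qquad
(Ju)(x)=(u'-wu)(x+\pi).
\]
The antiperiodicity of $w$ gives $J^2=(\partial_x+w)(\partial_x-w)=-H$. So $J$ commutes with $H$, and on the real eigenspace of an eigenvalue $\mu>0$ it is a real operator with square $-\mu$. This eigenspace has even dimension, hence dimension two. Since $q=0$ on $I$, its restriction to $I$ is the space of \emph{all} solutions of $-u''=\mu u$. The kernel of $H$ is spanned by $\exp\int_0^xw$, which is constant on $I$.

The same conclusions hold for the translate $q(\cdot-\varepsilon)$, because $w(\cdot-\varepsilon)$ also vanishes on $I$. The two operators thus have the same eigenvalues, and their eigenspaces have the same restrictions to $I$. The two potentials have disjoint supports and $\int q=\int w^2>0$, so they are different. On $\T^n$, take $V_1=q(x_1)$ and $V_2=q(x_1-\varepsilon)$, and separate variables.

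\smallskip
(c) Let $M$ be the quotient of $(\R/2\Z)\times\T^2$ by the free involution
\[
(r,\theta_1,\theta_2)\mapsto(-r,\theta_1+\pi,\theta_2+\pi).
\]
Every point has a representative with $0\le r\le1$. Let $f>0$ be smooth, even and $2$-periodic, with $f=1$ on $[0,0.7]\cup[0.8,1]$ and $f(0.75)=0.01$. Put $O=\{r<0.2\}$ and
\[
g_1=dr^2+f(r)^2d\theta_1^2+f(1-r)^2d\theta_2^2,\qquad
g_2=dr^2+f(1-r)^2d\theta_1^2+f(r)^2d\theta_2^2 .
\]
The eigenspaces for $g_1$ are spanned by functions $u(r)e^{im\cdot\theta}$, where $m\in\Z^2$ and $u$ has the parity of $m_1+m_2$. Then $u(1-r)e^{im\cdot\theta}$ is an eigenfunction for $g_2$ with the same eigenvalue $\mu$. For $|r|<0.2$, both $u(r)$ and $u(1-r)$ solve $-u''+|m|^2u=\mu u$. They have the same parity, so they are proportional. Hence all eigenfunctions are matched, in both directions.

Let $p=(0,0,0)$. To reach a point with $0.2\le r\le1$, move in the $r$ direction and adjust one angle at $r=0.25$ and the other at $r=0.75$. For either metric this takes length at most
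\[
0.75+|r-0.75|+0.02\pi<1.4 .
\]
On the other hand, a path from $p$ to $(0,\pi/2,0)$ either reaches $r=0.7$, or changes $\theta_1$ modulo $\pi$ by $\pi/2$ while $f(r)=1$. Its $g_1$-length is therefore at least $1.4$. The same holds for $g_2$ and the point $(0,0,\pi/2)$. So for both metrics, all points at maximal distance from $p$ lie in $O$.

The curves $r\mapsto(r,\theta)$ are unit speed geodesics of both metrics, and they start in $O$. An isometry equal to the identity on $O$ would thus be the identity everywhere, whereas $g_1\ne g_2$. For $n>3$, multiply $M$ and $O$ by $\T^{n-3}$. \qed

\subsection{Proof of Theorem~\ref{thm_anosov}}

We use $\Lambda_j$, $U_j(t)$ and $\varphi^t=\varphi_1^t=\varphi_2^t$ as in Section~\ref{sec_potential}. We first find matched eigenfunctions $\psi_k$, with $\|\psi_k\|_{L^2}=1$ and $\Lambda_1\psi_k=\omega_k\psi_k$, $\omega_k\to\infty$, such that
\begin{equation}\label{eq_good}
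\sup_k\|\psi_k'\|_{L^2}<\infty,\qquad\liminf_{k\to\infty}\|A\psi_k\|_{L^2}>0
\end{equation}
for every pseudodifferential operator $A$ of order zero whose principal symbol is not identically zero.

In case (a) we use quantum ergodicity \cite{CdV}, \cite[Chapter 15]{Z}, which is unaffected by a smooth potential. It says that every orthonormal eigenbasis of $P_j$ has a subsequence of density one along which, for all $A$ of order zero, $(A\psi,\psi)$ tends to the Liouville average of the principal symbol.

By simultaneous diagonalization in each eigenspace, $\cH$ has an orthonormal basis of matched eigenfunctions whose partners are mutually orthogonal. Normalize the partners, and complete both families to orthonormal eigenbases. The two exceptional sets contain $o(\lambda^n)$ eigenfunctions with eigenvalue at most $\lambda^2$. So infinitely many pairs $(\psi_k,\psi_k')$ avoid both. For these, the second part of \eqref{eq_good} is immediate. Also $\|\chi\psi_k\|=\|\chi\psi_k'\|$ for $\chi\in C_0^\infty(O)$, which gives $\|\psi_k'\|\to1$.

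In case (b) we use \cite[Theorem 2]{DJN}. If $a\in C_0^\infty(T^*M)$ does not vanish identically on the unit cosphere bundle, then for small $h$,
\[
\|u\|\le C\|\operatorname{Op}_h(a)u\|+Ch^{-1}\log(1/h)\,\|(-h^2\Delta_g-1)u\| .
\]
For an eigenfunction of $P_j$ with eigenvalue $h^{-2}$, the last term is $O(h\log(1/h))\|u\|$. So $\|u\|\le C_A\|Au\|$ for large eigenvalues, with $A$ as in \eqref{eq_good}. Applying this to $\psi_k$, and to $\psi_k'$ with $A=\chi$, gives \eqref{eq_good} for any normalized matched sequence with $\omega_k\to\infty$.

\smallskip
Now suppose that $\rho$ and $\varphi^t\rho$ both lie over $O$. Let $\chi\in C_0^\infty(O)$ equal $1$ near both base points. Let $A$ have order zero, be elliptic at $\rho$, and be microlocalized close to $\rho$. Then $A(1-\chi)$ and $AU_2(-t)(1-\chi)$ are smoothing. Since $\chi\psi_k=\chi\psi_k'$ and the $\psi_k'$ are bounded, we have, with errors $O(\omega_k^{-\infty})$ in $L^2$,
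\[
AU_2(-t)U_1(t)\psi_k=e^{-it\omega_k}AU_2(-t)\psi_k=e^{-it\omega_k}AU_2(-t)\psi_k'=A\psi_k'=A\psi_k .
\]
Hence $Z=A\,(U_2(-t)U_1(t)-I)\Lambda_1$ satisfies $Z\psi_k\to0$. Next,
\[
U_2(-t)U_1(t)-I=i\int_0^tU_2(-s)(\Lambda_2-\Lambda_1)U_1(s)\,ds,
\]
and $\Lambda_2-\Lambda_1$ has order $-1$ and principal symbol $(V_2-V_1)/(2|\xi|)$. The same formula shows that $U_1(s)-U_2(s)$ gains one derivative. So, by Egorov's theorem, $Z$ differs by a compact operator from a pseudodifferential operator with principal symbol
\[
\frac i2\,a\int_0^t(V_2-V_1)\circ\varphi^s\,ds,
\]
where $a$ is the principal symbol of $A$. By \eqref{eq_good} this symbol vanishes. Thus $f=V_2-V_1$ has integral zero over every geodesic segment with endpoints in $O$.

Let $\gamma$ be a closed geodesic and let $\varepsilon>0$. An Anosov geodesic flow is mixing and has the specification property \cite{B}. So there is $T_\varepsilon$ such that, for every $m$, some geodesic segment with endpoints in $O$ follows $\gamma$ within distance $\varepsilon$ for $m$ periods, apart from two end pieces of length at most $T_\varepsilon$. Therefore
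\[
m\Big|\int_\gamma f\Big|\le C_\gamma m\varepsilon+2T_\varepsilon\|f\|_{L^\infty}.
\]
Dividing by $m$, and letting $m\to\infty$ and then $\varepsilon\to0$, we get $\int_\gamma f=0$. On an Anosov manifold, a smooth function with zero integral over every closed geodesic is zero \cite{DS}. \qed

\section{Proof of Theorem~\ref{thm_passive}}\label{sec_passive}

For \eqref{eq_heat} the solutions are analytic in $t>0$, so in all cases $u_1=u_2$ on $(0,\infty)\times O$. For large $\operatorname{Re}z$, the Laplace transforms of the solutions of \eqref{eq_heat}, \eqref{eq_schr} and \eqref{eq_wave} are, respectively,
\[
(P_j+z)^{-1}f_j,\qquad(iP_j+z)^{-1}f_j,\qquad(P_j+z^2)^{-1}(zf_j+h_j).
\]
They extend meromorphically to $\mathbb C$, and their restrictions to $O$ do not depend on $j$. In the last case, the odd and even parts in $z$ separate $f_j$ from $h_j$. Let $\Pi^{(j)}_\mu$ be the orthogonal projection onto $\ker(P_j-\mu)$. Taking residues gives
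\begin{equation}\label{eq_proj}
\Pi^{(1)}_\mu f_1=\Pi^{(2)}_\mu f_2,\qquad\Pi^{(1)}_\mu h_1=\Pi^{(2)}_\mu h_2\quad\text{on }O,\qquad\mu\in\R .
\end{equation}

If $\mu$ is excited, then $\Pi^{(1)}_\mu f_1$ or $\Pi^{(1)}_\mu h_1$ spans its eigenspace. By (F2) this function does not vanish identically on $O$, so it is matched. Thus $(\mathbf W_\delta)$ holds, and Theorem~\ref{thm_potential} or Theorem~\ref{thm_metric} provides $\Phi$.

Both $(\Pi^{(1)}_\mu f_1)\circ\Phi$ and $\Pi^{(2)}_\mu f_2$ lie in $\ker(P_2-\mu)$, and they agree on $O$ by \eqref{eq_proj}. By (F2) they are equal. Summing over $\mu$ gives $f_2=f_1\circ\Phi$, and likewise $h_2=h_1\circ\Phi$. \qed

\begin{remark}\label{rem_disjoint}
The same argument applies to disjoint data. Let $S$ be any nonempty open subset of both manifolds. Suppose that each smooth source supported in $(0,\infty)\times S$ produces, from zero initial data, waves for $\partial_t^2+P_1$ and $\partial_t^2+P_2$ that agree on $(0,\infty)\times O$.

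Taking residues as above gives $\Pi_\mu^{(1)}f=\Pi_\mu^{(2)}f$ on $O$ for all $f\in C_0^\infty(S)$. By (F2), every eigenfunction of $P_j$ has the form $\Pi_\mu^{(j)}f$, so all eigenfunctions are matched in both directions. If $n\ge2$ and $O$ satisfies GCC in one of the manifolds, Theorem~\ref{thm_metric} yields an isometry that fixes $O$ and identifies the potentials.

Thus, for electric potentials and measurements over all times, neither the symmetry condition of \cite{LLSSZ} nor knowledge of the metric is needed. That paper also treats magnetic potentials and finite times, which we do not.
\end{remark}

\appendix

\section{Auxiliary results for the proof of Theorem~\ref{thm_potential}}

Here we prove Proposition~\ref{prop_free}. Let $X\subset M_1$ consist of one or two points, and let $\tau\ge0$ be its diameter. We write $\hat b(t)=\int e^{-it\omega}b(\omega)\,d\omega$.

\begin{lemma}\label{lem_minorant}
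There is an absolute constant $C_0\ge\pi$ for which the following holds. Suppose that $\delta>\pi/\inj(M_1)$ if $\tau=0$, and that $\delta>C_0/\inj(M_1)$ if $\tau>0$. Then there is a real even function $b$, with $\hat b\in C_0^\infty(\R)$, such that:
\begin{enumerate}
\item[(i)] $b\le0$ outside $[-\delta/2,\delta/2]$, and $\hat b(0)>0$;
\item[(ii)] if $t\in\supp\hat b$ and a geodesic of length $|t|$ has both endpoints in $X$, then $t\in\{0,\pm\tau\}$;
\item[(iii)] $\hat b(\pm\tau)=0$ if $\tau>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By dilation we may assume that $\inj(M_1)=1$.

Let $\tau=0$. The lowest Dirichlet eigenvalue of $(-1,1)$ is $\pi^2/4<\delta^2/4$. So there is a real even $\hat\phi\in C_0^\infty((-1,1))$ with $\|\hat\phi'\|_{L^2}<\frac\delta2\|\hat\phi\|_{L^2}$. Then $b=(\delta^2/4-\omega^2)\phi^2$ satisfies (i), and $\supp\hat b\subset(-2,2)$. A geodesic loop has length at least $2$, which gives (ii).

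Let $\tau>0$. Fix, once and for all, a nonzero real even $\hat\phi\in C_0^\infty((-\frac12,\frac12))$, and put $m_k=\int\omega^k\phi^2$. For $D>0$ set
\[
\beta=\big(\omega^2(1-\omega^2/D^2)-\lambda\big)\phi^2,
\]
with $\lambda$ chosen so that $\int\beta=0$. As $D\to\infty$,
\[
\lambda\to m_2/m_0>0,\qquad\int\omega^2\beta\to m_4-m_2^2/m_0>0,
\]
the last inequality being the strict Cauchy--Schwarz inequality. Fix $D\ge\pi/2$ for which $\lambda$ and $\int\omega^2\beta$ are positive, and let $C_0=2D$. Note that $\beta\le0$ for $|\omega|\ge D$.

Define $\alpha$ by $\hat\alpha=-t^{-2}\hat\beta\in C_0^\infty((-1,1))$. Then $\hat\alpha(0)=\frac12\int\omega^2\beta>0$ and $\alpha''=\beta$. On each half-line $\pm\omega\ge D$, the function $\alpha$ is concave and tends to zero, so $\alpha\le0$ there. Thus $b=\alpha+\tau^{-2}\beta$, whose Fourier transform is $(1-t^2/\tau^2)\hat\alpha$, satisfies (i) and (iii). Geodesics of length less than $1$ are minimizing, which gives (ii).
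\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_free}]
Write $\Lambda=\Lambda_1$, and let $\Pi$ be the orthogonal projection onto $\cH$. It commutes with $\Lambda$. Since $\sqrt{\mu+c}-\sqrt\mu\to0$, we may decrease $\delta$ slightly and choose points $\omega_k\in[kL,(k+1)L]$, $k\in\Z$, with the following property. For all large $k$, every eigenfunction of $\Lambda$ with eigenvalue within $\delta/2$ of $\omega_k$ belongs to $\cH$.

For a rapidly decreasing function $F$, put $SF(\omega)=\sum_kF(\omega-\omega_k)$. Comparing the $k$th term with the average of $F(\omega-\cdot)$ over $[kL,(k+1)L]$ gives
\begin{equation}\label{eq_riemann}
\Big\|SF-\frac1L\int F\Big\|_{L^\infty}\le\|F'\|_{L^1}.
\end{equation}
Also $\supp\widehat{SF}\subset\supp\hat F$. Let $b$ be as in Lemma~\ref{lem_minorant}. The function $Sb$ is bounded, and it is nonpositive outside the intervals $|\omega-\omega_k|\le\delta/2$. Hence
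\begin{equation}\label{eq_upper}
(Sb)(\Lambda)\le C\Pi+R_0,\qquad R_0\text{ of finite rank}.
\end{equation}

Take a real even $\vartheta\in C_0^\infty((-2,2))$ equal to $1$ on $[-1,1]$. For small $\varepsilon>0$ and each $\sigma$ in the set $\{0,\pm\tau\}$, define $b_\sigma$ and $\tilde b$ by
\[
\hat b_\sigma(t)=\vartheta\Big(\frac{t-\sigma}\varepsilon\Big)\hat b(t),\qquad b=\tilde b+\sum_\sigma b_\sigma .
\]
Then
\[
b_\sigma(\omega)=\varepsilon e^{i\sigma\omega}\gamma_{\sigma,\varepsilon}(\varepsilon\omega),\qquad
\hat\gamma_{\sigma,\varepsilon}(t)=\vartheta(t)\,\hat b(\sigma+\varepsilon t).
\]
As $\varepsilon\to0$, the functions $\gamma_{\sigma,\varepsilon}$ converge in the Schwartz space, with limit zero if $\sigma\ne0$, by (iii). Apply \eqref{eq_riemann} to $b_0$, and to $|b_{\pm\tau}|$ if $\tau>0$. We find that the real function $\sum_\sigma Sb_\sigma$ converges uniformly to $\hat b(0)/L$. Fix $\varepsilon$ so that it is bounded below by some $c_0>0$.

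By (ii), no geodesic with endpoints in $X$ has length $|t|$ for $t$ in the compact set $\supp\widehat{S\tilde b}$. By (F1), the kernel of
\[
(S\tilde b)(\Lambda)=\frac1{2\pi}\int\widehat{S\tilde b}(t)\,e^{it\Lambda}\,dt
\]
is therefore smooth near $\overline N\times\overline N$, for a small neighborhood $N$ of $X$ with $\overline N\ne M_1$. Together with \eqref{eq_upper}, this yields
\begin{equation}\label{eq_sampling}
c_0\|f\|^2\le C\|\Pi f\|^2+(Rf,f),\qquad f\in L^2(N),
\end{equation}
where $R$ is compact. In particular, $\mathcal K=L^2(N)\cap\ker\Pi$ is finite dimensional.

Let $N'\Subset N$ be a neighborhood of $X$, and let $f\in L^2(N')\cap\ker\Pi$. For an even $\theta\in C_0^\infty(\R)$ supported close to $0$, put
\[
f_\theta=\int\theta(t)\cos(t\Lambda)f\,dt .
\]
This function is smooth, and it is supported in $N$ by finite speed of propagation. All the functions $P_1^kf_\theta$ lie in $\mathcal K$. If $f_\theta\ne0$, their span is a nonzero finite dimensional invariant space, so it contains an eigenfunction supported in $N$. This contradicts (F2). Thus $f_\theta=0$, and letting $\theta$ tend to the Dirac mass gives $f=0$.

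So $\Pi$ is injective on $L^2(N')$, and the usual compactness argument removes the last term of \eqref{eq_sampling}:
\[
\|f\|\le C\|\Pi f\|,\qquad f\in L^2(N').
\]
Hence $1_{N'}\Pi1_{N'}$ is invertible on $L^2(N')$. The operator $E=\Pi\,(1_{N'}\Pi1_{N'})^{-1}$ shows that $N'$ is free.
\end{proof}

\end{document}
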